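\documentclass[twoside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{prf}{\begin{proof}[\normalfont\bfseries Proof]}{\end{proof}}

\begin{document}
\title[RCC loops of order $2p$]{An elementary classification of the right
conjugacy closed loops of order $2p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classification by Artic and Hiss of the right conjugacy closed loops of
order~$2p$, for a prime~$p$, is derived from Sylow's theorems. No use is made
of the classification of the finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

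Let~$\mathcal{L}$ be a finite \textit{loop}, that is, a finite set with a
multiplication~$*$ which has an identity element~$e$ and whose table is a
Latin square. The maps $R_a \colon x \mapsto x * a$, for $a \in \mathcal{L}$,
form a set~$T$ of permutations of~$\mathcal{L}$. This set contains~$1$ and is
\textit{sharply transitive}: given two points, equal or not, exactly one
element of~$T$ takes the first to the second. Write $G := \langle T \rangle$
for the \textit{right multiplication group} of~$\mathcal{L}$, and~$H$ for the
stabiliser of~$e$ in~$G$. Following Aschbacher~\cite{Asch}, we call $(G,H,T)$
the \textit{envelope} of~$\mathcal{L}$; the study of loops through such
triples began with Baer~\cite{Baer}. The loop is \textit{right conjugacy
closed}, or RCC, if~$T$ is \textit{$G$-invariant}, meaning that $T^g = T$ for
all $g \in G$.

By a theorem of Dr\'apal~\cite{Drapal}, the only RCC loops of prime order are
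the cyclic groups. Artic and Hiss~\cite{AH} settled the case of order~$2p$,
for an odd prime~$p$. They proved that~$G$ is then isomorphic to
$C_p \wr C_2$, to a subgroup of the affine group $\Aff(1,p)$, or to the direct
product of~$C_2$ with an odd order subgroup of $\Aff(1,p)$
\cite[Theorem~5.13]{AH}, and they counted the loops up to isomorphism
\cite[Theorem~6.5]{AH}. Their proof has three stages. First,~$G$ is shown to
be imprimitive, by going through the list of primitive groups of squarefree
degree due to Li and Seress~\cite{LS}; this depends on the classification of
the finite simple groups. Next, blocks of size~$p$ and blocks of size~$2$ are
examined, each with further subcases. Lastly, the possible sets~$T$ are found
in each of the resulting groups.

Here we prove both theorems by a short argument which dispenses with the
first two stages. We let a Sylow $p$-subgroup of~$G$ act on~$T$ by
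conjugation. Since it fixes~$1$, and only $2p-1$ elements remain, it has at
most one non-trivial orbit. If~$p^2$ divides~$|G|$, this produces a central
element of order~$p$. If not, a count of conjugates shows that the Sylow
subgroup is normal. In either case~$T$ can then be written down.

Section~\ref{Families} describes two families of RCC loops of order~$2p$. In
Section~\ref{Envelopes} we show that there are no others, and read off the
structure of~$G$ (Theorem~\ref{Main}). The isomorphism classes are counted in
Section~\ref{Counting} (Theorem~\ref{Number}). Beyond the basic facts on group
actions, we quote only Sylow's theorems and the orbit counting lemma.

Let us indicate what is taken from earlier work. Both families occur in
\cite[Propositions~6.3, 6.4]{AH}. The description of one of them by
involutions, and its enumeration by orbit counting, follow
\cite[Lemma~6.1, Proposition~6.3]{AH}; we include the proofs. The idea of
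playing the short conjugacy classes in~$T$ against Sylow's theorems appears in
the proof of Dr\'apal's theorem given in \cite[Section~4]{AH}. Our
contribution is the argument of Section~\ref{Envelopes}, which makes this idea
work in degree~$2p$ without any information on blocks. The imprimitivity
theorem \cite[Theorem~3.1]{AH} holds for all orders~$pq$ with distinct
primes~$p$ and~$q$. We do not use it, and recover it only for order~$2p$.

Among related results we mention the computation of the RCC loops of order at
most~$30$ by Artic~\cite{Artic}, and the first steps towards a classification
in order~$pq$ taken by Ortjohann~\cite{Ortjohann}. Loops of order~$2p$ which
are conjugacy closed on both sides were determined by Kunen~\cite{Kunen}.

Permutations act on the right. We write $t^g := g^{-1}tg$, and~$t^U$ for the
set of conjugates of~$t$ under a group~$U$. The cyclic group of order~$n$
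is~$C_n$, and $\Aff(1,p)$ is the group of the maps $i \mapsto \lambda i + j$
of~$\F_p$ with $\lambda \neq 0$. Except in Theorem~\ref{Number}, the
letter~$p$ stands for an odd prime.

\section{Two families of rcc loops}\label{Families}

By an \textit{RCC set} on a finite set~$\Omega$ we mean a sharply transitive,
$\langle T \rangle$-invariant subset $T \subseteq \Sym(\Omega)$ with
$1 \in T$. These are precisely the sets of right multiplications of RCC loops:
given~$T$, choose $e \in \Omega$ and put $\omega * (et) := \omega t$ for
$\omega \in \Omega$ and $t \in T$. RCC sets~$T$ on~$\Omega$ and~$T'$
on~$\Omega'$ are \textit{equivalent} if $f^{-1}Tf = T'$ for some bijection
$f \colon \Omega \rightarrow \Omega'$.

\begin{lem}\label{Equivalence}
Two RCC loops are isomorphic if and only if their sets~$T$ and~$T'$ of right
multiplications are equivalent.
\end{lem}
\begin{prf}
A bijection~$f$ is an isomorphism exactly when $f^{-1}R_af = R_{af}$ for
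all~$a$. This gives one implication. Suppose that $f^{-1}Tf = T'$. The group
$\langle T \rangle$ is transitive and normalises~$T$, so we may assume
that~$f$ takes the identity element~$e$ to the identity element~$e'$. Then
$f^{-1}R_af$ lies in~$T'$ and takes~$e'$ to~$af$, and therefore
equals~$R_{af}$.
\end{prf}

For the rest of this section let $\Omega := \F_p \times \{0,1\}$, the second
coordinate being read modulo~$2$. We call $\F_p \times \{0\}$ and
$\F_p \times \{1\}$ the \textit{halves} of~$\Omega$. For $u, v \in \F_p$ and
$\lambda \in \F_p^*$, define permutations of~$\Omega$ by
\begin{align*}
\pi(u,v) &\colon (i,0) \mapsto (i+u,0), \quad (i,1) \mapsto (i+v,1),\\
\alpha &\colon (i,\varepsilon) \mapsto (i,\varepsilon+1),\\
\nu_\lambda &\colon (i,\varepsilon) \mapsto (\lambda i,\varepsilon).
\end{align*}
Then~$\alpha$ commutes with~$\nu_\lambda$, and
\begin{equation}\label{Relations}
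\pi(u,v)^\alpha = \pi(v,u), \qquad
\pi(u,v)^{\nu_\lambda} = \pi(\lambda u, \lambda v).
\end{equation}
Put $z := \pi(1,1)$, $V := \{ \pi(u,v) \mid u, v \in \F_p \}$ and
$W := V \langle \alpha \rangle \cong C_p \wr C_2$. A permutation commuting
with~$z$ preserves or interchanges the two cycles of~$z$, and accordingly lies
in~$V$ or in~$V\alpha$. Together with~\eqref{Relations} this gives
\begin{equation}\label{Centraliser}
C_{\Sym(\Omega)}(z) = W, \qquad Z(W) = \langle z \rangle, \qquad |W| = 2p^2.
\end{equation}

The first family consists of the sets
$$T_\lambda := \langle z \rangle \cup \langle z \rangle t_\lambda,
\quad \text{where } t_\lambda := \nu_\lambda \alpha \text{ and }
\lambda \in \F_p^*.$$

\begin{lem}\label{FirstFamily}
The sets~$T_\lambda$ are pairwise inequivalent RCC sets, and~$p^2$ does not
divide $|\langle T_\lambda \rangle|$.
\end{lem}
\begin{prf}
The group $\langle z \rangle$ is regular on each half, and~$t_\lambda$
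interchanges the halves. Hence~$T_\lambda$ is sharply transitive. We have
$z^{t_\lambda} = z^\lambda$ and $t_\lambda^{p-1} = 1$, so that
$\langle T_\lambda \rangle = \langle z \rangle \rtimes
\langle t_\lambda \rangle$ has $\langle z \rangle$ as its only Sylow
$p$-subgroup. The quotient by $\langle z \rangle$ is abelian, so each coset of
$\langle z \rangle$ in this group is invariant. Finally, every element
of~$T_\lambda$ outside the Sylow $p$-subgroup acts on that subgroup as the
$\lambda$-th power map. Thus the equivalence class of~$T_\lambda$
determines~$\lambda$.
\end{prf}

For the second family, let~$\mathcal{P}$ be the set of pairs $(\tau,c)$, where
$c \in \F_p$ and $\tau \in \Sym(\F_p)$ satisfies $0\tau = 0$ and $\tau^2 = 1$.
Put
$$D_c := \{ \pi(u,v)\alpha \mid u + v = c \}, \qquad
T_{\tau,c} := \{ \pi(u,u\tau) \mid u \in \F_p \} \cup D_c.$$
We write~$\sigma$ for the permutation $u \mapsto -u$ of~$\F_p$.

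\begin{lem}\label{SecondFamily}
The RCC sets on~$\Omega$ which generate~$W$ are the sets~$T_{\tau,c}$ with
$(\tau,c) \in \mathcal{P}$ and $(\tau,c) \neq (\sigma,0)$.
\end{lem}
\begin{prf}
The generators $\pi(1,0)$ and~$\alpha$ of~$W$ conjugate $\pi(u,v)\alpha$ to
$\pi(u-1,v+1)\alpha$ and $\pi(v,u)\alpha$, respectively. So the sets~$D_c$ are
the conjugacy classes of~$W$ outside~$V$.

Let $T \subseteq W$ be sharply transitive and $W$-invariant, with $1 \in T$.
Then $T \cap V$ is sharply transitive on each half, which means that
$T \cap V = \{ \pi(u,u\tau) \mid u \in \F_p \}$ for a permutation~$\tau$. Here
$0\tau = 0$ since $1 \in T$, and $\tau^2 = 1$ since $T^\alpha = T$. The
other~$p$ elements of~$T$ must form one class~$D_c$. Thus $T = T_{\tau,c}$.
Conversely,~$D_c$ takes each point exactly once to each point of the opposite
half, so every~$T_{\tau,c}$ is sharply transitive; it is also $W$-invariant
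and contains~$1$.

The quotients of elements of~$D_c$ form the subgroup
$V_0 := \{ \pi(u,-u) \mid u \in \F_p \}$, of index~$p$ in~$V$, and each
element of~$D_c$ has square $\pi(c,c)$. If $\tau \neq \sigma$ or $c \neq 0$,
it follows that $\langle T_{\tau,c} \rangle$ contains~$V$ and so equals~$W$.
On the other hand, $T_{\sigma,0} = V_0 \langle \alpha \rangle$ is a proper
subgroup of~$W$.
\end{prf}

\section{The envelopes of rcc loops of order $2p$}\label{Envelopes}

Throughout this section, $(G,H,T)$ is the envelope of an RCC
loop~$\mathcal{L}$ of order~$2p$. In particular, $|G| = 2p|H|$. Let~$P$ be a
Sylow $p$-subgroup of~$G$, and put $C := C_G(P)$.

\begin{lem}\label{OneOrbit}
Acting on~$T$ by conjugation,~$P$ has at most one non-trivial orbit, and such
an orbit has length~$p$. In particular, $|T \cap C| \geq p$.
\end{lem}
\begin{prf}
The non-trivial orbits have lengths divisible by~$p$, and they lie in the set
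$T \setminus \{1\}$ of size $2p-1$.
\end{prf}

\subsection{The case $|P| > p$}

This case leads to the wreath product.

\begin{prp}\label{Large}
If $|P| > p$, then~$T$ is equivalent to an RCC set generating~$W$.
\end{prp}
\begin{prf}
By Lemma~\ref{OneOrbit}, the group induced by~$P$ on~$T$ has order at
most~$p$. So some $x \in P$ of order~$p$ centralises~$T$, and hence
$G = \langle T \rangle$. The fixed points of~$x$ on~$\mathcal{L}$ form a
proper subset preserved by the transitive group~$G$, so there are none.
Thus~$x$ is a product of two disjoint $p$-cycles, and we can label the points
so that $x = z$. Then $G \leq W$ by~\eqref{Centraliser}. As~$2p^2$
divides~$|G|$, we have $G = W$.
\end{prf}

\subsection{The case $|P| = p$}

In this subsection we suppose that $P = \langle x \rangle$ has order~$p$. Then
$p \nmid |H|$, so~$x$ fixes no point and is a product of two disjoint
$p$-cycles. By~\eqref{Centraliser}, the order of~$C$ divides~$2p^2$, and hence
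it divides~$2p$. Since~$P$ is central in~$C$, the group~$C$ is cyclic of
order~$p$ or~$2p$. In particular, at most two of its elements have order prime
to~$p$.

\begin{lem}\label{Normal}
The subgroup~$P$ is normal in~$G$.
\end{lem}
\begin{prf}
Suppose not, and consider any $t \in T \cap C$ of order divisible by~$p$. Then
$P \leq \langle t \rangle$, and so $C_G(t) \leq N_G(P)$. Hence~$|t^G|$ is a
multiple of $|G \colon N_G(P)|$, a number which is larger than~$1$ and
congruent to~$1$ modulo~$p$. Since $|t^G| < |T| = 2p$, we obtain
\begin{equation}\label{ClassLength}
|t^G| = p+1.
\end{equation}

Such an element~$t$ exists, because $|T \cap C| \geq p \geq 3$. Fix one, and
put $U := T \setminus t^G$. This is a $G$-invariant set with $p - 1$ elements,
so~$P$ acts trivially on it, i.e.\ $U \subseteq C$. No element of~$U$ has
order divisible by~$p$, as it would have $p+1$ conjugates
by~\eqref{ClassLength}. Therefore $p - 1 = |U| \leq 2$.

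This leaves $p = 3$ and $U = \{1,u\}$, where~$u$ is the involution of
$C \cong C_6$. As~$U$ is $G$-invariant,~$u$ is central, and~$G$ permutes the
three $2$-cycles of the fixed point free permutation~$u$. In this action~$u$
is trivial, and~$t$ is even because $t^3 \in \langle u \rangle$. Hence
$G = \langle u, t^G \rangle$ induces a subgroup of the abelian group~$A_3$,
and all four conjugates of~$t$ induce the same permutation. They therefore
take~$e$ into one and the same set of two points, contrary to the sharp
transitivity of~$T$.
\end{prf}

\begin{prp}\label{Small}
If $|P| = p$, then~$T$ is equivalent to~$T_\lambda$ for some
$\lambda \in \F_p^*$.
\end{prp}
\begin{prf}
If $T \subseteq C$, then $T = C$ is a regular cyclic group of order~$2p$, as
is~$T_1$. So assume that some $t \in T$ does not centralise~$P$. By
Lemma~\ref{Normal} we have $x^t = x^\lambda$ with $1 \neq \lambda \in \F_p^*$.
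The~$p$ elements of~$t^P$ lie in the coset~$Pt$, and so
$Pt = t^P \subseteq T$.

Let~$A$ and~$B$ be the orbits of~$P$ on~$\mathcal{L}$, with $e \in A$. They
are permuted by~$G$. The elements of~$T$ which preserve~$A$ are those
taking~$e$ into~$A$, so there are~$p$ of them. They form a $P$-invariant set
containing~$1$, on which~$P$ must act trivially. Thus they lie in the
stabiliser of~$A$ in~$C$. This stabiliser is~$P$: otherwise it would be a
cyclic group of order~$2p$, whereas an involution commuting with~$x$
interchanges~$A$ and~$B$ by~\eqref{Centraliser}. We conclude that
$T = P \cup Pt$, and that~$t$ interchanges~$A$ and~$B$.

The order of~$t$ is prime to~$p$, since otherwise $P \leq \langle t \rangle$.
Writing $et^2 = ex^j$, we see that~$t^2$ acts on~$A$ as the affine map
$ex^i \mapsto ex^{\lambda^2 i + j}$. This is not a translation of order~$p$,
so it has a fixed point $\omega \in A$. Give~$\omega x^i$ the label $(i,0)$
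and~$\omega t x^i$ the label $(i,1)$. Then $x = z$, and the equations
$$(\omega x^i)t = \omega t x^{\lambda i}, \qquad
(\omega t x^i)t = \omega t^2 x^{\lambda i} = \omega x^{\lambda i}$$
say that $t = t_\lambda$. Hence $T = T_\lambda$.
\end{prf}

\subsection{The main result}

Knowing~$T$, we can read off the structure of~$G$.

\begin{thm}[{Artic and Hiss \cite[Theorem~5.13]{AH}}]\label{Main}
Let~$p$ be an odd prime, and let an RCC loop of order~$2p$ have envelope
$(G,H,T)$. Then~$H$ lies in a subgroup~$K$ of index~$2$ in~$G$ such that
exactly one of the following holds.

{\rm (a)} $G \cong C_p \wr C_2$.

{\rm (b)} $G$ embeds into $\Aff(1,p)$.

{\rm (c)} $G = K \times \langle a \rangle$ for an involution~$a$, where~$|K|$
is odd and~$K$ embeds into $\Aff(1,p)$.

In Cases~{\rm (b)} and~{\rm (c)}, the set $T \cap K$ is a normal subgroup
of~$G$ of order~$p$.
\end{thm}
\begin{prf}
By Propositions~\ref{Large} and~\ref{Small}, we may assume that $G = W$ or
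that $T = T_\lambda$. In both cases~$G$ permutes the two halves transitively.
The kernel~$K$ of this action has index~$2$ and contains every point
stabiliser. If $G = W$, then~(a) holds.

Let $T = T_\lambda$, and let~$m$ be the order of~$\lambda$ in~$\F_p^*$. Then
$G = \langle z \rangle \rtimes \langle t_\lambda \rangle$,
$K = \langle z, t_\lambda^2 \rangle$ and $T \cap K = \langle z \rangle$.
If~$m$ is even, then $\langle t_\lambda \rangle$ has order~$m$ and acts
faithfully on~$\langle z \rangle$, which gives~(b). If~$m$ is odd, then
$\alpha = t_\lambda^m$ is a central involution of~$G$ outside~$K$, and
$K = \langle z, \nu_\lambda \rangle$ is isomorphic to a subgroup of
order~$pm$ of $\Aff(1,p)$. This gives~(c).

The cases exclude each other. Indeed,~$p^2$ divides~$|G|$ only in~(a). In~(b),
the image of~$G$ contains the group of translations, which is its own
centraliser in $\Aff(1,p)$; so~$G$ has no central involution, in contrast
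to~(c).
\end{prf}

\section{The number of rcc loops of order $2p$}\label{Counting}

We adopt the following notation from~\cite{AH}. If~$\zeta$ is an $n$-cycle in
the symmetric group~$S_n$, then~$I_{n,d}$ is the number of $\tau \in S_n$ with
$\tau^2 = 1$ which commute with~$\zeta^d$, and $I_n := I_{n,n}$.

The group~$\F_p^*$ acts on~$\mathcal{P}$ by
$(\tau,c)^\mu := (\tau^\mu, \mu c)$, where~$\tau^\mu$ is the conjugate
of~$\tau$ under $u \mapsto \mu u$. The pair $(\sigma,0)$ is a fixed point of
this action.

\begin{lem}\label{Orbits}
Two sets~$T_{\tau,c}$ generating~$W$ are equivalent if and only if their
parameters lie in the same $\F_p^*$-orbit.
\end{lem}
\begin{prf}
A permutation~$f$ conjugating one of the sets to the other normalises~$W$, and
hence $Z(W) = \langle z \rangle$. If $z^f = z^\mu$, then $f \in W\nu_\mu$
by~\eqref{Centraliser}. Now~$W$ normalises~$T_{\tau,c}$, and
by~\eqref{Relations} each~$\nu_\mu$ conjugates~$T_{\tau,c}$
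to~$T_{\tau^\mu,\mu c}$. Both implications follow.
\end{prf}

\begin{thm}[{Artic and Hiss \cite[Theorem~6.5]{AH}}]\label{Number}
For every prime~$p$ there are, up to isomorphism and with groups included,
exactly
$$p - 2 + I_{p-1} + \frac{1}{p-1} \sum_{d=1}^{p-1} I_{p-1,d}$$
RCC loops of order~$2p$.
\end{thm}
\begin{prf}
Let~$p$ be odd, and let~$N$ be the number of orbits of~$\F_p^*$
on~$\mathcal{P}$. By Lemma~\ref{Equivalence} we have to count RCC sets up to
equivalence. Those with $p^2 \nmid |G|$ form $p-1$ classes, by
Proposition~\ref{Small} and Lemma~\ref{FirstFamily}. The others form $N-1$
classes, by Proposition~\ref{Large} and Lemmas~\ref{SecondFamily}
and~\ref{Orbits}. The total is $p - 2 + N$.

Multiplication by a generator~$\rho$ of~$\F_p^*$ is a $(p-1)$-cycle
on~$\F_p^*$. So~$\rho^d$ fixes~$I_{p-1,d}$ of the permutations~$\tau$. It
fixes all~$p$ values of~$c$ if $d = p-1$, and only $c = 0$ if
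$1 \leq d < p-1$. The orbit counting lemma now yields
$$N = \frac{1}{p-1} \Bigl( pI_{p-1} + \sum_{d=1}^{p-2} I_{p-1,d} \Bigr)
= I_{p-1} + \frac{1}{p-1} \sum_{d=1}^{p-1} I_{p-1,d},$$
as required.

For $p = 2$ the formula has the value~$2$, and we have to see that a sharply
transitive set~$T$ on four points with $1 \in T$ is a group. If~$T$ contains
no $4$-cycle, it consists of~$1$ and the three double transpositions.
Otherwise, label the points by $\mathbb{Z}/4\mathbb{Z}$ so that
$s \colon i \mapsto i+1$ lies in~$T$. For $t \in T \setminus \{1,s\}$ we have
$it \in \{i+2,i+3\}$ for all~$i$, and $it = i+3$ forces $(i+1)t = i+4$. Hence
$t \in \{s^2,s^3\}$ and $T = \langle s \rangle$.
\end{prf}

\begin{rem}
The proof also provides the multiplication tables, for odd~$p$. Take $(0,0)$
as the identity element. The loop belonging to~$T_\lambda$ is given by
$$(i,\varepsilon) * (j,\delta) = (\lambda^\delta i + j, \varepsilon + \delta)
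\qquad (\varepsilon, \delta \in \{0,1\}),$$
and the loop belonging to~$T_{\tau,c}$ by
\begin{gather*}
(i,0) * (j,\delta) = (i+j,\delta),\\
(i,1) * (j,0) = (i + j\tau, 1), \qquad (i,1) * (j,1) = (i - j + c, 0).
\end{gather*}
If~$r$ is the odd part of $p-1$, then exactly~$r$ elements
$\lambda \in \F_p^*$ have odd order. So Cases~(a),~(b) and~(c) of
Theorem~\ref{Main} account for $N-1$, $p-1-r$ and~$r$ isomorphism classes,
respectively, in agreement with \cite[Propositions~6.3, 6.4]{AH}.
\end{rem}

\end{document}
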